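\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\pf{\smallskip\noindent{\bf Proof.}~~}
\def\qed{\hfill$\blacksquare$\medskip}
\newcommand{\step}[2]{\medskip\noindent(#1) \emph{#2}\par\smallskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\KA}{K_{1,2,2,2,2,2}}
\newcommand{\KB}{K_{2,2,2,3,3}}

\begin{document}
\title{The extremal function for $K_{10}^=$ minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_{10}^=$ denote either graph obtained from $K_{10}$ by deleting two edges. We show that a graph with $n\ge 9$ vertices and at least $7n-27$ edges has a $K_{10}^=$ minor, unless it is $\KB$ or is built from copies of $K_9$, $\KA$ and $K_{2,2,2}\vee\overline{C_6}$ by identifying cliques of size 6. This is the last case in which the bound of Dirac and Jakobsen for $K_t^=$ minors holds. The theorem implies Rolek's theorem on $K_9^=$ minors and the theorem of Song and Thomas on $K_9$ minors. Both were proved with computer assistance, while our proof uses none.
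\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $|G|$, $e(G)$, $\delta(G)$, $\Delta(G)$ and $\overline G$ for the order, size, minimum degree, maximum degree and complement of $G$, and $G\vee H$ for the join of $G$ and $H$. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A vertex is \emph{dominating} if it is adjacent to all other vertices. A graph \emph{has a $K_t^=$ minor} if at least one of the two graphs obtained by deleting two edges from $K_t$ is a minor of it. The \emph{$(H_1,\dots,H_r,k)$-cockades} form the smallest class that contains $H_1,\dots,H_r$ and is closed under gluing two disjoint members along a clique of size $k$.

Few extremal functions for dense minors are known exactly. Dirac~\cite{Dirac} and Mader~\cite{Mader} found those of $K_t$ for $t\le7$. J\o rgensen~\cite{Jor} settled $K_8$, and Song and Thomas~\cite{ST} settled $K_9$. For $K_{10}$, see the conjecture of Thomas and Zhu stated in~\cite{TY}. For complete graphs with two edges deleted, the following results are known.

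\begin{thm}\label{DJ}
(Dirac~\cite{Dirac}, Jakobsen~\cite{Jak1,Jak2})
Let $5\le t\le 8$. A graph with $n\ge t-1$ vertices and at least $(t-3)n-\frac12(t-1)(t-4)$ edges has a $K_t^=$ minor or is a $(K_{t-1},t-4)$-cockade.
\end{thm}

\begin{thm}\label{Rolek}
(Rolek~\cite{Rol})
A graph with $n\ge8$ vertices and at least $6n-20$ edges has a $K_9^=$ minor or is a $(K_8,K_{2,2,2,2,2},5)$-cockade.
\end{thm}

We prove the case $t=10$. Throughout, $L=K_{2,2,2}\vee\overline{C_6}$.

\begin{thm}\label{main}
A graph with $n\ge9$ vertices and at least $7n-27$ edges has a $K_{10}^=$ minor, or is a $(K_9,\KA,L,6)$-cockade, or is isomorphic to $\KB$.
\end{thm}

The listed graphs have $7n-27$ edges and no $K_{10}^=$ minor (Lemma~\ref{sharp}), and they exist for every $n\ge9$ other than $10$ and $13$. So the maximum number of edges in a graph with $n\ge 9$ vertices and no $K_{10}^=$ minor is $7n-27$, except at these two orders. There it is $7n-28$, attained by $K_7\vee\overline{K_{n-7}}$.

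Applying Theorem~\ref{main} to $K_1\vee G$ gives Theorem~\ref{Rolek}. Since $L$ and both graphs $K_{10}^=$ have $K_9$ minors, it also gives the theorem of Song and Thomas: a graph with $n\ge9$ vertices, at least $7n-27$ edges and no $K_9$ minor is a $(\KA,6)$-cockade or $\KB$. We use neither theorem, so we obtain proofs of both without a computer. Moreover, the range of the bound in Theorem~\ref{DJ} is now completely determined.

\begin{cor}
Let $t\ge5$. Every graph with $n\ge t-1$ vertices and no $K_t^=$ minor has at most $(t-3)n-\frac12(t-1)(t-4)$ edges if and only if $t\le10$.
\end{cor}

\pf
For $t\le10$ use the three theorems above. For $t=11$ take $K_{2,2,2,2,2,3}$, one of the graphs listed in~\cite{TY}. It has $70>8\cdot13-35$ edges. A minor on 11 vertices has at least nine branch sets of size one, and any nine vertices span at least three nonedges. So it has no $K_{11}^=$ minor. For $t>11$ add $t-11$ dominating vertices.
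\qed

We do not determine the extremal function for $K_{11}^=$ minors.

Bounds of this kind are a basic tool in work on Hadwiger's conjecture. Recent work in that direction concerns minors on seven vertices: $K_7$ with two independent edges deleted~\cite{CDTY,DNR}, and $K_7$ with one edge deleted~\cite{Erg,KS}.

As in~\cite{Jor,Mader,Rol,ST}, we count triangles in a minimal counterexample and compare the two sides of a separation. Those papers then look for a large minor inside one neighborhood. We instead link the neighborhood of a vertex of small degree to a minimum cut, and find a smaller minor that is still too dense. This use of rooted density follows Wollan~\cite{Wol} and Dvo\v r\'ak~\cite{Dvo}. The degree sum (B) below appears in~\cite{CDTY,Dvo}, and the device of detaching the end of a linking path appears in~\cite{CDTY}. Section~\ref{prelim} contains lemmas on cockades and small graphs, and Section~\ref{proof} contains the proof of Theorem~\ref{main}.

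\section{Preliminaries}\label{prelim}

Put $\eps(J)=e(J)-7|J|+28$. Contracting an edge that lies in $k$ triangles increases $\eps$ by $6-k$.

The \emph{span} of two nonadjacent vertices $a,b$ of a graph $F$ is $|N_F(a)\cup N_F(b)|$. If the span is $\sigma$, then the edge $ab$ of $\overline F$ lies in $|F|-2-\sigma$ triangles, and contracting it lowers the number of nonedges of $\overline F$ by $\sigma$. The span equals $d_F(b)$ plus the degree of $a$ in $F-N[b]$. If $b$ lies in $t(b)$ triangles of $F$, then
\begin{equation}
e(F-N[b])=e(F)-\sum_{v\in N(b)}d_F(v)+t(b).\tag{$*$}
\end{equation}
We often bound a maximum degree from below by the average degree without comment.

Call $K_9$, $\KA$, $L$ and $\KB$ \emph{basic}. Call $\KB$ and the $(K_9,\KA,L,6)$-cockades \emph{exceptional}. Exceptional graphs are 6-connected and have $\eps=1$ and $\delta\ge8$. The following facts can be read off from the complements.
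\begin{itemize}
\item $\KA$ has one dominating vertex $o$. Every other vertex $p$ has a unique nonneighbor $\bar p$. Edges not incident with $o$ lie in exactly seven triangles. A 6-clique consists of $o$ and one vertex from each pair $\{p,\bar p\}$.
\item The complements of $L$ and $\KB$ are $3K_2\cup\Gamma$, with $\Gamma=C_6$ and $\Gamma=2K_3$ respectively. Each of the two graphs has six vertices of degree 10 and six of degree 9. Any two vertices of different degrees are adjacent and have exactly seven common neighbors. The vertices of degree 9 are matched by three edges that lie in only six triangles. In $L$, each of these edges has exactly one end in any given 6-clique. There is no 6-clique in $\KB$.
\end{itemize}

A cockade has a tree-decomposition into basic graphs, its \emph{pieces}, in which adjacent pieces meet in a 6-clique, a \emph{joint}. If there are at least two pieces, the leaves of the tree are the \emph{end pieces}. The vertices of an end piece outside its joint are \emph{private}. At least three of them have degree at most 9.

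\begin{lem}\label{sharp}
No exceptional graph has a $K_{10}^=$ minor.
\end{lem}

\pf
Both graphs $K_{10}^=$ are 7-connected, so it suffices to consider basic graphs, and we may assume that the branch sets cover all vertices. The graph $K_9$ is too small, and contracting an edge of $\KA$ leaves at most 42 edges. In $L$ or $\KB$, at least eight branch sets are single vertices, and these span at most two nonedges. This is possible only in $L$, and only if the remaining vertices are three alternate vertices of $\Gamma$ and one vertex outside $\Gamma$, forming two branch sets of size two. One of these branch sets lies in $\Gamma$ and is not adjacent to the vertex between its two members. This gives a third nonedge.
\qed

The next lemma is the analogue of Lemmas 2.1 and 2.2 of~\cite{Rol}.

\begin{lem}\label{add}
Adding to an exceptional graph $J$ a new edge, or a new vertex with at least seven neighbors, creates a $K_{10}^=$ minor.
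\end{lem}

\pf
Consider a new edge $xy$. If $J=\KA$, contract an edge meeting two of the four remaining nonedges. If $J$ is $L$ or $\KB$, one of the three matching edges above avoids $x$ and $y$, and contracting it leads to the previous case. So we may assume that no piece contains both $x$ and $y$. Then $J$ is the union of smaller cockades $J_1\ni x$ and $J_2\ni y$ meeting in a joint $K$ that contains neither vertex. The component $Y$ of $J-K$ containing $y$ has $N(Y)=K$. If $x$ has a nonneighbor in $K$, contract $Y$ onto it and apply induction to $J_1$. Otherwise the 7-clique $K\cup\{x\}$ lies in a $K_9$ of $J_1$, and we contract $Y$ to a vertex.

If a new vertex has two nonadjacent neighbors, contract it onto one of them and use the first part. Otherwise its neighbors lie in a $K_9$.
\qed

\begin{lem}\label{nonnbr}
Let $v$ be a vertex of an exceptional graph, and suppose that $v$ has at most two nonneighbors of degree at most 9. Then every nonneighbor of $v$ has degree at most 10, and any two adjacent nonneighbors of $v$ both have degree 9.
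\end{lem}

\pf
This is clear for basic graphs. Otherwise $v$ lies in every joint, since each side of a joint contains three private vertices of degree at most 9. Hence $v$ lies in every piece, and each nonneighbor of $v$ lies in just one piece, together with all its neighbors. The statement follows from the basic case.
\qed

The remaining lemmas will be applied to neighborhoods of vertices of small degree.

\begin{lem}\label{dom}
Let $H$ be a graph with $h\le13$ vertices and $\delta(H)\ge7$. Let $I\subseteq V(H)$ with $|I|\le15-h$, and let $r\in V(H)\setminus I$. Then there is a connected set $Z\subseteq V(H)\setminus I$ with $r\in Z$ and $|Z|+|V(H)\setminus N[Z]|\le3$.
\end{lem}

\pf
Let $M=V(H)\setminus N[r]$, so $|M|\le h-8$. If $|M|\le2$, take $Z=\{r\}$. If some $b\in N(r)\setminus I$ has at most one nonneighbor in $M$, take $Z=\{r,b\}$. Suppose some such $b$ has exactly two. Each of the two has at least six neighbors among the $h-4$ remaining vertices, so they have at least $16-h>|I|$ common neighbors. Add one outside $I$ to $\{r,b\}$.

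Now suppose that every $b\in N(r)\setminus I$ has at least three nonneighbors in $M$. Let $k=|I\cap M|$, and let $q$ be the number of nonedges in $M$. A vertex of $M$ has at most $h-9$ nonneighbors besides $r$, so
$3(h-1-|M|-|I|+k)+2q\le|M|(h-9)$. Hence
\[3k+2q\le|M|(h-6)-6(h-8)\le|M|,\]
and the last inequality is strict unless $|M|=5$. It follows that $k+2q<|M|$. So some $u\in M\setminus I$ is adjacent to the rest of $M$. It has at least $8-|M|>|I|$ neighbors in $N(r)$. Choose one, $b\notin I$, and take $Z=\{r,b,u\}$.
\qed

\begin{lem}\label{cut}
Let $H$ be a graph with 13 vertices and $\delta(H)\ge7$. Then some vertex $r$ belongs to every separating set of size at most 5.
\end{lem}

\pf
Every vertex has at most five nonneighbors. A separating set of size at most 5 leaves only components of order at least 3, so it can be enlarged to a separating set of size 5 while avoiding any given outside vertex. Thus it suffices to consider sets of size 5. We may assume there is one, say $X$. Then $H-X$ has two components $A,B$, with $(|A|,|B|)=(3,5)$ or $(4,4)$. In the first case $A$ is complete to $X$, and at least 15 edges join $B$ to $X$. In the second, at least 32 edges join $A\cup B$ to $X$. So, after possibly exchanging $A$ and $B$ in the second case, some $r\in X$ is complete to $A$ and has at most $|B|-3$ nonneighbors in $B$.

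Suppose a 5-set $X'$ leaves components $A'$ and $B'$ with $r\in B'$. Then $A'\cap A=\emptyset$ and $|A'\cap B|\le|B|-3$. A vertex of $A'\cap B$ would force $|A\cup B'|\le5$. Then $A\cap B'\ne\emptyset$, so $|B\cup A'|\le5$ and $|A'|\le2$, which is impossible. Thus $A'\subseteq X$. Now any vertex of $(A\cup B)\setminus X'$ lies in $B'$ and has at least six nonneighbors, a contradiction.
\qed

\begin{lem}\label{eight}
Let $F$ have 13 vertices, 32 edges and $\Delta(F)\le5$. Then every vertex $u$ has at least three neighbors that belong to pairs of span at least 8.
\end{lem}

\pf
One vertex has degree 4 and the others have degree 5. We may assume that some neighbor $b$ of $u$ has degree 5 and is in no such pair. By $(*)$, any vertex $b$ of this kind lies in no triangle, all its neighbors have degree 5, and $F-N[b]$ is 2-regular. So $u$ has at least three neighbors of degree 5 in $F-N[b]$. Each of them, say $z$, has a neighbor $z'$ of degree 5 in $F-N[b]$. Both $z$ and $z'$ have three neighbors in the 5-set $N(b)$. Thus $z$ lies in a triangle, and so belongs to a pair of span at least 8.
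\qed

\begin{lem}\label{shrink}
Let $H$ be a graph with 13 vertices and $\delta(H)\ge7$. There is a vertex $r$ with the following property. For every $R\subseteq V(H)$ containing $r$, we can contract at most two edges, without identifying two vertices outside $R$, to obtain a graph $H'$ with $\eps(K_1\vee H')\ge-9$, and with $\eps(K_1\vee H')\ge-8$ if $|R|\ge3$.
\end{lem}

\pf
Let $F=\overline H$, so $\Delta(F)\le5$ and $e(F)\le32$. For $|H'|=13,12,11$, the number $\eps(K_1\vee H')+e(\overline{H'})$ is $21,15,10$, respectively. If $e(F)\le30$, then $H'=H$ works unless $e(F)=30$ and $|R|\ge3$. In that case some vertex of $R$ has degree at least 4 in $F$. By $(*)$ it lies in a pair of span at least 7, which we contract.

If $e(F)=31$, let $r$ have minimum degree in $F$. This degree is 2, 3 or 4, and $(*)$ gives a pair $r,a$ of span at least 7. If $e(F)=32$, take a pair $r,a$ of span at least 8 from Lemma~\ref{eight}. In both cases all vertices other than $r$ have degree at least 4. Let $F'=\overline{H/ra}$, so $e(F')\le24$. We are done unless $e(F')=24$ and there is $b\in R\setminus\{r,a\}$. Then $d_{F'}(b)\ge3$. At most four vertices have degree 5 in $F'$, since the new vertex and the neighbors of $r$ and $a$ in $F$ do not. For $d_{F'}(b)=3,4,5$, the graph $F'-N[b]$ therefore has at least $9,4,1$ edges on $8,7,6$ vertices. So $b$ lies in a pair of span at least 6, and contracting it leaves at most 18 nonedges.
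\qed

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $G$ be a counterexample with $|G|+e(G)$ minimum, and put $n=|G|$. Clearly $n\ge11$.

\step{1}{$\eps(G)=1$ and $\delta(G)\ge8$. Every edge $xy$ lies in at least six triangles, and in exactly six only if $G/xy$ is exceptional.}

By minimality, a proper minor with at least nine vertices and $\eps\ge1$ is exceptional. If $\eps(G)\ge2$, then deleting an edge leaves an exceptional graph. Deleting a vertex of degree at most 7 also does so, and the degree must then be 7. Both contradict Lemma~\ref{add}. The last assertion follows by considering $G/xy$.
\qed

In particular, $\sum_v(14-d(v))=54$, and every minor of $G$ with at least six vertices has $\eps\le1$.

Let $s$ be the connectivity of $G$, and put $j=s-7$. A \emph{fragment} is a nonempty set $C$ such that $S=N(C)$ has size $s$ and $D=V(G)\setminus N[C]$ is nonempty. Then $D$ is also a fragment, and every component of $G-S$ has neighborhood $S$. We call the vertices of $S$ \emph{roots}, and put $F=\overline{G[S]}$ and $\mu=e(F)$. Let $\rho(C)$ be the number of edges with an end in $C$, minus $7|C|$. Since $\eps(G[S])=\frac12j(j-1)-\mu$, we have
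\begin{equation}
\rho(C)+\rho(D)=\mu+1-\tfrac12j(j-1).\tag{A}
\end{equation}

A \emph{reduction} of $C$ is a minor $J\supseteq G-C$ of $G$ obtained by deletions and contractions in $G[C\cup S]$ that keep the roots distinct. Its vertices outside $G-C$ are \emph{new}, and the edges of $F$ present in $J$ are \emph{added}. Vertices of $D$ have the same neighbors in $J$ as in $G$. The \emph{value} of $J$ is $\eps(J)-\eps(G-C)$. Since $\eps(G-C)=1-\rho(C)$, \emph{the value is at most $\rho(C)$, with equality only if $J=G$ or $J$ is exceptional}. When we describe a reduction, surplus vertices and edges are deleted.

If $C'\subseteq C$ is another fragment, Menger's theorem gives $s$ disjoint paths from $N(C')$ to $S$ in $G[C\cup S]-C'$. By contracting these paths, we can transfer to $C$ any construction carried out in $G[N[C']]$. In particular, $\rho(C')\le\rho(C)$.

Let $\tau$ be the largest number of edges of $F$ covered by at most two vertices.

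\step{2}{Suppose every edge lies in at least $s-1$ triangles. For each root $v$, some reduction of $C$ adds all edges of $F$ at $v$ and has exactly one new vertex, which is complete to $S$. Hence some reduction without new vertices adds $\tau$ edges.}

We may assume that $C$ is a minimal fragment. Choose a neighbor $z\in C$ of $v$ and a set $A$ of $s-1$ common neighbors of $v$ and $z$. There are $s-1$ disjoint paths from $A$ to $S\setminus\{v\}$ in $G[C\cup S]-\{v,z\}$, since a smaller separator, together with $v$ and $z$, would cut off a smaller fragment. Contracting these paths proves the first assertion. For the second, also contract $z$ onto a suitable root.
\qed

\step{3}{$s\ge7$. If $s=7$, then $\mu\ge2$ for every fragment.}

Suppose $s\le7$. By (1) and (2), $\rho(C),\rho(D)\ge\tau$. Averaging over pairs of roots gives $\tau\ge11\mu/21$. If $s\le6$, then (A) forces $s=6$ and $\mu=\rho(C)=\rho(D)=0$. Then $G-C$ and $G-D$ are exceptional and share a 6-clique, so $G$ is a cockade, a contradiction. If $s=7$ and $\mu\le1$, we may assume by (A) that $\rho(C)\le\mu$. The first reduction in (2) can be chosen with value $\mu$. It has a vertex of degree 7, so it is neither $G$ nor exceptional, a contradiction.
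\qed

\step{4}{Every edge lies in at least seven triangles.}

Suppose $xy$ lies in six triangles. If $G/xy$ has a joint, then by (3) it comes from a 7-cut of $G$ containing $x$ and $y$, for which $\tau=\mu$. Then (A) and (2) give $\mu\le1$, contrary to (3). So $G/xy$ is basic, and $n\in\{12,13\}$. For the rest of this step, neighbors and degrees refer to $\overline G$. We have $\Delta(\overline G)\le n-9$. Every pair has span at most $n-8$, and contracting a pair of span $n-8$ gives a basic graph. Let $A$ and $B$ be the neighborhoods of $x$ and $y$, with $|A|\ge|B|$.

Let $n=12$, so $|A\cup B|=4$ and $\overline{G/xy}=5K_2\cup K_1$. If $|A|=3$, some edge $cc'$ of this matching is a component of $\overline G$. Then $x,c$ has span 4 and $\overline{G/xc}$ has two isolated vertices, which is impossible. So $A$ and $B$ are disjoint 2-sets and $\overline G-\{x,y\}=5K_2$. If a vertex of $A$ is matched to a vertex outside $A\cup B$, contracting it with a vertex of $B$ gives the same contradiction. The same holds with $A$ and $B$ exchanged. Thus $A\cup B$ is the union of two matching edges, and $G$ is $L$ or $\KB$, a contradiction.

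Let $n=13$, so $|A\cup B|=5$ and $\overline{G/xy}=3K_2\cup\Gamma$. Such a graph has no isolated vertex, so every pair of span at least 5 has a common neighbor. If $|A|=4$, one of the three copies of $K_2$ avoids both $A$ and the contracted vertex, unless that vertex lies in a copy of $K_2$ and $|A\cap V(\Gamma)|\le1$. In either case some vertex $c\notin A\cup\{x,y\}$ has positive degree and no neighbor in $A$, and the pair $x,c$ gives a contradiction. So $|A|=|B|=3$, and the contracted vertex lies in a copy of $K_2$. Every vertex $c$ of $\Gamma-A$ has a neighbor in $A$, as otherwise $x,c$ again gives a contradiction. The same holds for $B$. Hence $A\setminus B$ and $B\setminus A=\{b,b'\}$ are nonadjacent pairs in $\Gamma$, and $b$ has exactly one neighbor in $A$. Now $x,b$ has span 5, but $b'$ has degree 3 in $\overline{G/xb}$, a contradiction.
\qed

\step{5}{$G$ has no exceptional subgraph, and $\delta(G)\ge9$.}

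An exceptional subgraph is not spanning, since $\eps(G)=1$. By (3), contracting a component of the rest of $G$ contradicts Lemma~\ref{add}. By (4), a vertex of degree 8 would lie in a $K_9$.
\qed

\step{6}{Suppose $s\le11$ and $\delta(G)>s$. If a reduction $J$ of $C$ has no new vertices, and its added edges meet more than $s-6$ roots, then its value is less than $\rho(C)$.}

Suppose $J$ is exceptional. Call a root \emph{untouched} if it meets no added edge. We find six untouched roots, which is a contradiction. Note that $|D|\ge2$. By (4), every edge $zp$ with $z\in D$ lies in at least seven triangles of $J$. It lies in at least eight if there is an added edge $pq$ with $q$ adjacent to $z$.

Let $B$ be an end piece of $J$. If $J$ is basic, let $B=J$ and regard all its vertices as private; then $B\ne K_9$ by (5). All triangles at a private vertex lie in $B$.

First, every end piece $B$ has at least three private roots. If $B=K_9$, its private vertices have degree 8, so they are roots. If $B=L$, each of the three matching edges has a private end and lies in only six triangles, so all six ends are roots. This also holds if $J$ is $L$ or $\KB$. If $B=\KA$, it contains an added edge $pq$ by (5), say with $p\ne o$. No private vertex in $D$ is adjacent to both $p$ and $q$, so at most two of the five private vertices lie in $D$.

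Since a cockade that is not basic has two end pieces, it follows that an end piece contains at most $s-3\le8$ roots. If $J=\KA$, there are also at most eight roots, since $D$ contains a vertex of degree 9.

If $B=K_9$, each private vertex has a neighbor in $D\cap V(B)$. The edge between them lies in only seven triangles, so the private vertex is untouched. Suppose $B$ is $L$ or $\KB$, and $pq$ is an added edge with $p$ private and of degree 9. There are at least two vertices in $D\cap V(B)$, all of degree 10 in $B$, so one of them, $z$, is adjacent to $p$ and $q$. But $zp$ lies in only seven triangles. Hence all private vertices of degree 9 are untouched. Finally, suppose $B=\KA$ and $pq$ is an added edge with $p\ne o$ private. (If $B=J$, such an edge exists.) Then $D\cap V(B)\subseteq\{o,\bar p,\bar q\}$, and equality holds since $B$ has at most eight roots. This determines $pq$, so the private vertices in the other three pairs are untouched roots.

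Thus $J$ has six untouched roots if it is basic, and three in each end piece otherwise.
\qed

Let $y\in C$ and $H=G[N(y)]$. By (4), $\delta(H)\ge7$. A \emph{fan} from $y$ consists of $s$ paths from $y$ to $S$, disjoint except at $y$, each meeting $N(y)$ only in its second vertex. Fans exist by Menger's theorem. Given a fan, let $T$ be the set of second vertices, and put $R=N(y)\setminus T$ and $I=N(y)\cap S\subseteq T$. We give each vertex of $T$ the same name as the root at the end of its path. \emph{Contracting the fan} means contracting each path, without $y$, onto its root.

Let $Z\subseteq V(H)\setminus I$ be connected. Contract the fan, but leave uncontracted the second edge of each path that meets $Z$. Then contract $Z$ to a vertex $z$. We call this reduction the \emph{split at $Z$}. Its new vertices $y$ and $z$ are adjacent, $y$ is adjacent to the roots outside $Z$, and $z$ is adjacent to the roots in $N_H[Z]$. We may also retain any edge of $H$ between roots outside $Z$. A root is \emph{missed} if it is adjacent to only one of $y$ and $z$. A split with $c$ missed roots has value $2j+1-c$. For the set $Z$ of Lemma~\ref{dom} we have $c\le3$, and $c\le2$ if $r\in R$. If $r\in T$, then $r$ is missed.

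For $v\in C$, let $i(v)=|N(v)\cap S|$ and $i'(v)=\min\{i(v),1\}$. Then
\begin{equation}
\sum_{v\in C}\bigl(d(v)+i(v)-14\bigr)=2\rho(C).\tag{B}
\end{equation}
If $|C|\ge5$, contracting $S\cup D$ to one vertex gives a minor with $\eps\le1$, and so
\begin{equation}
\sum_{v\in C}\bigl(d(v)-i(v)+2i'(v)-14\bigr)\le-40.\tag{C}
\end{equation}

\step{7}{If $\delta(G)>s$, then $\min\{\rho(C),\rho(D)\}\le12$.}

The roots contribute at most $s(13-s)<54$ to $\sum_v(14-d(v))$. So we may assume that some $y\in C$ has $d(y)\le13$. Then $\eps(K_1\vee H)\ge\lceil21-\frac52d(y)\rceil\ge-11$. Contracting a fan from $y$ gives a minor with $\eps\ge\rho(D)-11$.
\qed

\step{8}{$s\ge9$.}

Suppose $s\in\{7,8\}$. Then $\mu\ge2$: for $s=7$ this is (3), and for $s=8$ contracting two components of $G-S$ would otherwise give a $K_{10}^=$ minor. By (2), (4), (5) and (6), $\rho(C),\rho(D)\ge\tau+1$. So $2\tau<\mu$ by (A), and $\tau\le11$ by (7). For $s=7$ this contradicts $\tau\ge11\mu/21$.

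Let $s=8$ and $\Delta=\Delta(F)$. Then $\Delta\ge\lceil\mu/4\rceil$ and $\tau\ge\Delta+\lceil2(\mu-\Delta)/7\rceil$. These inequalities leave only $(\mu,\Delta)=(19,5)$ and $(23,6)$. In both cases at least six vertices have degree $\Delta$. They are not pairwise adjacent, as otherwise $\mu\le16+6(\Delta-5)$. So $\tau\ge2\Delta>\mu/2$, a contradiction.
\qed

\step{9}{$\delta(G)=s$.}

Suppose $\delta(G)>s$. Then $9\le s\le12$ and $\delta(G)\ge10$. Choose a fragment $C$ with $\rho=\rho(C)$ minimum, and subject to this with $|C|$ minimum. Then no proper subset of $C$ is a fragment, $\rho\le12$ by (7), and (A) gives
\begin{equation}
\mu\ge2\rho-1+\tfrac12j(j-1).\tag{D}
\end{equation}

\step{9.1}{If a reduction $J\ne G$ of $C$ has a new vertex with at most two nonneighbors outside $D$, then its value is less than $\rho$.}

The vertices of $D$ are nonneighbors of the new vertex and have degree at least 10. Two of them are adjacent, since $\delta(G)>s$. By Lemma~\ref{nonnbr}, $J$ is not exceptional.
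\qed

\step{9.2}{Some $y\in C$ satisfies one of the following:\\
{\rm(a)} $d(y)=13$ and $i(y)=0$;\\
{\rm(b)} $d(y)\le12$ and $|C|>d(y)-s+1$, and moreover $i(y)\le3$ if $s=11$ and $\rho\le7$.}

Suppose $|C|\ge5$. Adding (B) and (C) gives a vertex with $d(y)+i'(y)\le13$, which suffices unless $s=11$ and $\rho\le7$. In that case, adding twice (B) to (C) gives a vertex with $3d(y)+i(y)+2i'(y)<42$. As $d(y)\ge12$, this vertex is as required.

Now let $c=|C|\le4$. We have $c\ge2$. Applying (4) to an edge from a root $u$ to $C$ gives $d_F(u)\le j-2+|N(u)\cap C|$. With $\Sigma=\sum_{v\in C}d(v)$, it follows that $2\mu\le s(j-2)+\Sigma-2e(G[C])$. Also $\rho=\Sigma-e(G[C])-7c$. So (D) gives
\[3c(j+8)\le3\Sigma\le c^2+27c+6j-12.\]
This forces $j=2$, $c\ge3$ and $\Sigma<11c$. Hence $C$ contains a vertex of degree 10, and it satisfies (b).
\qed

\step{9.3}{Case {\rm(b)} does not occur.}

Contract a fan from $y$, and put $m=|R|=d(y)-s$. The reductions below have at most $m+1<|C|$ new vertices, so they differ from $G$. Suppose $g$ edges of $F$ are edges of $H$, and let $F_0$ be $F$ without these edges. Retaining $y$ and these edges gives value $j+g$. By (9.1), $\gamma=\rho-j-g$ is positive, and it suffices to gain a further $\gamma$ using $R$. By (D), $e(F_0)$ is at least $2\gamma+4$, $2\gamma+8$ or $2\gamma+13+g$, for $s=9,10,11$ respectively.

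For a connected set $K\subseteq R$, let $W(K)$ be the set of vertices of $T$ with no neighbor in $K$. We can \emph{keep} $K$ as a new vertex. This gains $j+1-|W(K)|$, and each adjacent pair of kept sets gains one more. Alternatively we can contract $K$ onto a root, which gains $\Delta(F_0-W(K))$. Disjoint sets can be used in succession, discounting edges already added. Since $\delta(H)\ge7$,
\[d_{F_0}(v)\le j-1+|N_H(v)\cap R|\quad(v\in T),\qquad |W(r)|\le j+|N_H(r)\cap R|\quad(r\in R).\]
In particular,
\begin{equation}
2e(F_0)\le s(j-1+m)-\sum_{r\in R}|W(r)|.\tag{E}
\end{equation}

\emph{Let $s=11$}, so $R=\{r\}$. If $\rho\le7$, Lemma~\ref{dom} gives a split with at most two missed roots and value at least 7, contrary to (9.1). So $\gamma+g\ge4$ and $e(F_0)\ge\gamma+17$. Put $w=|W(r)|\le4$. Contracting $r$ onto a root gains at least $2(e(F_0)-3w)/(11-w)$. This exceeds $\gamma-1$ if $\gamma\le3$. If $\gamma\ge4$, then (E) forces $\gamma=4$ and $w\le2$, and it again exceeds $\gamma-1$.

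\emph{Let $s=10$}, so $m\le2$ and $\gamma\le6$. Suppose first that $m=2$ and $|W(r)|\le3$ for both $r\in R$. Each $r$ gains at least 1 if kept. Vertices of $W(r)$ have degree at most 3 in $F_0$, so $r$ can gain 2 if at least 13 edges of $F_0$ remain, and 3 if at least 17 remain. For $\gamma=2,\dots,6$ we thus gain $1+1$, $2+1$, $2+2$, $3+2$, $3+3$.

Otherwise $R$ is connected and $u=|W(R)|\le m+2$. Either $m=1$ and $\gamma\le3$, or $R=\{r_1,r_2\}$ with $|W(r_1)|=4$ and $\gamma\le5$. If $\gamma=5$, then $W(r_2)=\emptyset$ by (E), and keeping $r_1$ and $r_2$ gains 5. Let $\gamma\le4$. Contracting $R$ onto a root gains at least $2(2\gamma+8-2u)/(10-u)$. This exceeds $\gamma-1$ unless $(\gamma,u)=(3,4)$, or $\gamma=4$ and $u\ge2$. In those cases $m=2$ and $e(F_0)+u\ge18$. So, with $w_k=|W(r_k)|\le4$, the graph $F_0-W(r_k)$ has at least $18-3w_k$ edges on $10-w_k$ vertices. It has a vertex of degree at least 2 even after two edges are removed. Thus $r_1$ and $r_2$ gain $2+2$.

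\emph{Let $s=9$}, so $m\le3$. If $\gamma\ge6$, then $m=3$ by (E), and keeping the three vertices of $R$ gains at least $2e(F_0)-27+e(H[R])\ge4\gamma-19+e(H[R])$. So we may assume that $\gamma\le5$, or that $\gamma=6$ and $H[R]$ has three components.

Suppose $H[R]$ is disconnected. For each component $K$ we have $|W(K)|\le3$, and $W(K)$ meets at most $\min\{6,3|W(K)|\}$ edges of $F_0$. So $K$ can gain $1,2,3$ if at least $7,10,14$ edges remain, respectively. Some component is a single vertex, and keeping it settles $\gamma=1$. For $\gamma=2,\dots,6$ we gain $1+1$, $2+1$, $2+2$, $3+2$, $3+2+1$.

Suppose $H[R]$ is connected, and put $u=|W(R)|\le4$. Then $F_0-W(R)$ has at least $2\gamma+4-u$ edges on $9-u$ vertices, which settles $\gamma\le3$. Let $\gamma\in\{4,5\}$, and let $v$ have maximum degree $\Delta$ in $F_0$. Then $(\gamma,\Delta)$ is $(4,3)$, $(4,4)$ or $(5,4)$. The graph $F_0-W(R)-v$ has at least $2\gamma+4-\Delta-u$ edges on $8-u$ vertices, so it has a vertex of degree at least $\gamma+2-\Delta$. Contract $R$ onto that vertex and $y$ onto $v$. This reduction has no new vertices and adds at least $g+\gamma+2=\rho\ge6$ edges, contrary to (6).
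\qed

So (a) holds. Thus $|H|=13$, $V(H)\subseteq C$ and $|R|=13-s$. For every $r\in V(H)$ there is a fan with $r\in R$. Indeed, otherwise $r$ and at most $s-1$ other vertices separate $y$ from $S$, giving a smaller fragment.

Take $r$ from Lemma~\ref{shrink}. Contracting the fan and passing from $H$ to $H'$ gives a reduction with $\eps\ge\rho(D)+\eps(K_1\vee H')$. By (9.1) it has $\eps\le0$. Hence $\rho\le\rho(D)\le9$, and $\rho\le8$ if $s\le10$. On the other hand, Lemma~\ref{dom} gives a split with at most two missed roots, so $\rho\ge2j$ by (9.1). In particular $s\le11$.

Now take $r$ from Lemma~\ref{cut}, and a fan with $r\in R$. Let $X$ be the vertex set of a star of $F$ with center $w$ and $\lambda\le4$ edges. Then $Z=V(H)\setminus X$ is connected, and $N_H[Z]=V(H)$. In the split at $Z$, contract $y$ onto $w$. This adds the star and leaves $z$ complete to $S$, so the value is $\lambda+j$. For
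\[(s,\rho)=(9,4),\ (9,5),\ (10,6),\ (10,7),\ (11,8),\]
(D) gives $\Delta(F)\ge2,3,3,4,4$, respectively. So we may take $\lambda=\rho-j$, contrary to (9.1).

We can instead go on to contract $z$ onto a root $v\notin X$, adding $\lambda+d_F(v)$ edges in all. Let $v$ have maximum degree $\Delta$ in $F$. For
\[(s,\rho)=(9,6),\ (9,7),\ (10,8),\ (11,9),\]
(D) gives $\mu\ge12,14,18,23$ and $\Delta\ge3,4,4,5$, respectively. In each case $\rho-\Delta\le4$ and $\Delta(F-v)\ge\lceil2(\mu-\Delta)/(s-1)\rceil\ge\rho-\Delta$. So we can add at least $\rho$ edges. They meet at least $\Delta+1>s-6$ roots, contrary to (6).

It remains to treat $(s,\rho)=(9,8)$, where $\mu\ge16$. The last construction adds eight edges if $\Delta\ge5$, or if $F$ has two nonadjacent vertices of degree 4. Otherwise $F$ has a clique $X$ of size 5. Contract only the five paths of the fan that meet $X$, and contract $y$ onto some $w\in X$. Suppose $H[X\setminus\{w\}]$ has $q$ nonedges. The two ends of any one of them have degree sum at least $q$ in $\overline{H[X]}$. So they send at least $6+q$ edges to the eight vertices of $H-X$, and have at least $q-2$ common neighbors there. Using distinct common neighbors, we add all but at most two of these nonedges. In all we have added at least eight edges, contrary to (6). This proves (9).
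\qed

From now on, let $x$ be a vertex of degree $s\le13$, and put $S=N(x)$, $C=V(G)\setminus N[x]$ and $\rho=\rho(C)$. By (4), $\Delta(F)\le s-8$. Together with (A), this gives the following.
\[
\begin{array}{c|ccccc}
s&9&10&11&12&13\\ \hline
\rho&\mu-2&\mu-5&\mu-9&\mu-14&\mu-20\\
\mu\text{ is at most}&4&10&16&24&32
\end{array}
\]

\step{10}{$s\ge10$, and some reduction of $C$ has exactly two new vertices $y,z$, which are adjacent, such that seven roots are adjacent to both and the other roots to exactly one.}

If $C$ is independent, it is complete to $S$, so $\rho=j|C|$. For $s=9$ this gives $G=\KA$. For $s\ge10$ it gives $n\le s+3$, whereas $n\ge54/(14-s)>s+3$. So $G[C]$ has an edge $yz$.

Let $A$ be a set of seven common neighbors of $y$ and $z$. As $s\ge9$, the graph $G[C\cup S]-\{y,z\}$ has seven disjoint paths from $A$ to $S$. It also has $s$ disjoint paths from $N(\{y,z\})$ to $S$. The sets that can be linked into $S$ by disjoint paths are the independent sets of a matroid~\cite{Per}, so we can choose the latter paths with $A$ among their initial vertices. Contracting them gives the reduction. Its value is $s-6$, which exceeds $\rho$ if $s=9$.
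\qed

We now also allow edges between roots of a reduction to be contracted, and still define the value of the resulting minor $J$ as $\eps(J)-\eps(G-C)$. Suppose there are currently $s'$ roots. Let $a,b$ be adjacent roots that have span $\sigma$ in the graph of nonedges between roots, and suppose $k$ new vertices are adjacent to both. Counting triangles shows that
\begin{equation}
\text{contracting $ab$ increases the value by }\ \sigma-s'+7-k.\tag{F}
\end{equation}
In a split, $k\le1$ whenever $a$ or $b$ is missed.

\step{11}{Such a minor has value less than $\rho$ if it has exactly one new vertex and this has degree at least 11. The same holds if it has exactly two new vertices, and these are adjacent and have degree sum at least 19.}

The minor has at most $s+3<n$ vertices, and the new vertices are the nonneighbors of $x$. By Lemma~\ref{nonnbr} it is not exceptional.
\qed

With $s'$ roots, of which $c$ are missed, the degree sum is $2s'+2-c$. So (11) applies whenever $s'\ge10$ and $c\le3$.

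\step{12}{$s\ge11$.}

Let $s=10$. The reduction in (10) has value 4, so $\mu=10$ by (11), and $F$ is 2-regular. We may assume that $y$ is nonadjacent to at most one root.

Suppose $y$ is complete to $S$. The seven roots adjacent to $z$ span at least four edges of $F$, so contracting $z$ onto a suitable one adds both edges of $F$ at that root. The result has value 5, so it is exceptional. It has 12 vertices, a dominating vertex, and a vertex $x$ with exactly one nonneighbor. None of $L$, $\KB$ and the cockade made of two copies of $K_9$ has these properties.

So $y$ is nonadjacent to a root $b$, and $z$ to roots $u_1,u_2$. If some $u_k$ is at distance at least 3 from $b$ in $F$, contract $bu_k$. By (F) the value becomes 5, with nine roots of which one is missed, contrary to (11). Hence all roots at distance at least 3 from $b$ are adjacent to $z$. There are at least five of them, and they induce in $F$ a union of cycles and at most one path. So they include a three-vertex path $P$ of $F$ and a further vertex $a$. Contract $ab$, and contract $z$ onto the middle of $P$. Among the nine roots, four nonedges remain, and they lie on seven vertices. Contracting $y$ onto a common end of two of them gives a $K_{10}^=$ minor, a contradiction.
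\qed

\step{13}{There is $y\in C$ with $d(y)=s$ such that $i(y)\le4$ if $s=11$, $i(y)\le2$ if $s=12$, and $i(y)=0$ if $s=13$.}

For $s=13$, add (B) and (C). Let $s\in\{11,12\}$. We claim that some $y\in C$ has $d(y)=11$ and $i(y)\le4$, or has $d(y)\le13$ and $i(y)\le2$. Suppose not. Then each $v\in C$ has charge $d(v)+i(v)-14\ge i(v)/3$. Let $v$ share its charge equally among its neighbors in $S$.

Consider a root $b$, and put $f=d_F(b)\le4$. It has $d(b)-s+f$ neighbors $v$ in $C$. By (4), $v$ and $x$ have at least $16-d(b)$ common neighbors in $G[N(b)]$, so $i(v)\ge17-d(b)$. Hence each such $v$ sends $b$ at least $1/2$ if $d(b)=s$, at least $2/5$ if $d(b)=s+1$, and at least $1/3$ otherwise. In all cases $b$ receives at least $f/2$. By (B), $2\rho\ge\mu$, which contradicts the table. This proves the claim.

If $d(y)>s$, then $R\ne\emptyset$ for any fan from $y$, and Lemma~\ref{dom} gives a split with at most two missed roots. By (11) and the table, $s=12$, $F$ is 4-regular, and exactly two roots are missed. By $(*)$, a missed root lies in a pair of span at least 7. Contracting it raises the value from 9 to at least 10, contrary to (11). So $d(y)=s$.
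\qed

Fix this vertex $y$ and a fan from it. Now $T=N(y)$, so we may regard $F'=\overline{G[N(y)]}$ as a second graph on $S$. The same paths form a fan from $x$ to $N(y)$, so the roles of $(x,F)$ and $(y,F')$ are symmetric. Put $E=E(F)\setminus E(F')$. For each root $r\notin I$, Lemma~\ref{dom} gives a split that misses $r$ and at most two other roots. Its value is at least $2j-2$. By (F) and (11), $\rho\ge2j-1$, and
\begin{equation}
\text{every pair of $F$ not contained in $I$ has span at most $\rho-j+2$.}\tag{G}
\end{equation}

\step{14}{$s\ne11$.}

Otherwise $\rho=7$ and $\mu=16$. So $F$ has one vertex $v$ of degree 2 and ten of degree 3, at least six of which lie outside $I$. Let $r$ be one of these. At most ten vertices are within distance 2 of $r$ in $F$. By (G), no pair containing $r$ has span 6. So $v$ is the unique vertex at distance at least 3 from $r$. Fix a neighbor $a$ of $v$. Then $r$ is adjacent to one of the other two neighbors of $a$, and $r\neq a$. There are at most four such vertices $r$, a contradiction.
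\qed

\step{15}{$s\ne12$.}

Suppose $s=12$, so $\mu\in\{23,24\}$. Call two nonadjacent vertices \emph{partners} if their span is at least 7.

Suppose $\mu=23$. By (G), no vertex outside $I$ has a partner in $F$. The set $U$ of vertices of degree less than 4 consists of one vertex of degree 2 or two of degree 3. By $(*)$, every vertex of $N_F(U)$ has a partner. Hence $|I|=2$, and $U$ is a clique disjoint from $I$ and complete to $I$. If $|U|=2$, at most eight vertices are within distance 2 of a vertex of $U$, so that vertex has a partner. If $U=\{v\}$, choose $r\notin I\cup U$ with a neighbor in $I$. Then $F-N[r]$ has seven vertices and at least seven edges, and $v$ has degree at most 1 in it. So $r$ has a partner. Both cases are contradictory.

Thus $\rho=10$, and $F$ and, by symmetry, $F'$ are 4-regular. In either graph, $(*)$ shows that a vertex in no pair of span 8 has at least two partners, and more than two if it lies in a triangle. By (G) this applies to all vertices outside $I$. A vertex of $I$ has at most seven partners, so $F'$ has at least three pairs of partners disjoint from $I$.

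Any such pair $\{r,b\}$ has a unique common neighbor $u$ in $F'$. The split at $\{r,b\}$ has value 8, with $y$ nonadjacent to $r$ and $b$, and $z$ nonadjacent to $u$. By (F) and (11), $u$ too lies in no pair of span 8 in $F$. We shall raise the value to 10 by at most two contractions, contrary to (11).

If $F=F'$, contract $rb$, and then contract $u$ with a partner of $u$. The spans at the times of contraction are 7 and at least 6, so each contraction gains at least 1.

Let $F\ne F'$. We claim that $\{r,b\}$ can be chosen disjoint from some edge of $E$. The sets $E$ and $E'=E(F')\setminus E(F)$ are disjoint and have the same degree at every vertex. So $E$ is neither a star nor a triangle, and it has disjoint edges $e_1,e_2$. If the claim fails, three of the four pairs with one vertex in each of $e_1,e_2$ are nonedges of $F'$ and meet every edge of $E$. Then $E$, and hence $E'$, lies on these four vertices. This leaves room for only one edge in $E'$, although $|E'|=|E|\ge2$. The claim follows.

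So let $pq\in E$ avoid $r$ and $b$. Retaining $pq$ raises the value to 9. If a missed root outside $\{p,q\}$ has a partner in $F$ outside $\{p,q\}$, contracting that pair gains 1. We may therefore assume that each missed root outside $\{p,q\}$ has exactly the partners $p$ and $q$ in $F$. These pairs have span at least 6 in $F-pq$. If $u\in\{p,q\}$, contracting $ru$ gains 1, since $k=0$ in (F). Otherwise, as $r$ lies in no triangle of $F$, two of $r,b,u$, say $v$ and $v'$, are nonadjacent in $F$. Contracting $vp$ loses nothing. It does not change the span of $v',q$, since $F-pq$ has no edge between $\{v,p\}$ and $\{v',q\}$. Contracting $v'q$ then gains 1.
\qed

Therefore $s=13$ and $I=\emptyset$. Since $\rho\ge11$, the graph $F$ has 31 or 32 edges, and by (G) all its spans are at most 8. The same holds for $F'$.

Call a root $w$ \emph{good} if $d_F(w)=5$ and $w$ meets no edge of $E$. Then $N_F(w)=N_{F'}(w)$. The set $Z=S\setminus N_F[w]$ has seven vertices and $\Delta(F'[Z])\le3$, so $Z$ is connected in $H$. Also $N_H[Z]=V(H)$, since $\delta(H)\ge7$. In the split at $Z$, contract $y$ onto $w$. This gives a reduction $J_w$ of value 11, whose only new vertex is complete to $S$.

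Suppose $\mu=31$, so $\rho=11$. Contracting the fan gives value $6+|E|$, so $|E|\le4$ by (11). At most three roots have degree less than 5 in $F$. Hence some root $w$ is good, and $J_w$ contradicts (11).

So $\mu=32$ and $\rho=12$. If $E=\emptyset$, take a pair $a,b$ of span 8 from Lemma~\ref{eight}. One of the three roots outside $N_F[\{a,b\}]$ is a good root $w$. By (F), contracting $ab$ in $J_w$ gives value 12, contrary to (11).

Finally, let $uv\in E$. By Lemma~\ref{eight}, some $r\in N_F(u)\setminus\{v\}$ lies in a pair $r,a$ of span 8. Its span in $F-uv$ is still 8, because $a\ne u$ and $u\in N_F(r)$. Apply Lemma~\ref{dom} to $r$, with $\{u,v\}$ in place of $I$. The resulting split misses $r$ and at most two other roots, and with the edge $uv$ retained it has value at least 11. Contracting $ra$ gives value at least 12. This contradicts (11), and Theorem~\ref{main} is proved.
\qed

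\end{document}
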